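\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pos}{\hat{\jmath}}

\begin{document}
\title{Scaling laws for the effect of perturbations on information transfer in spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies have suggested that the fidelity of an imperfect $N$-spin perfect-transfer chain is exponential in $N$ and Gaussian in the size of the defect, and that next-nearest neighbor interactions do the most harm. We derive the scaling laws, with error bounds uniform in $N$, and show that both conclusions change for long chains. With weak independent disorder, the fidelity of $k$ excitations concentrates at $e^{-k\lambda}$ for an explicit $\lambda$. For on-site energies of width $\epsilon$, in units of the largest coupling, $\lambda\simeq\epsilon^2N\ln N/96$. Next-nearest neighbor interactions of relative size $\Delta$ give the end-to-end fidelity $\exp(-49\pi^2N\Delta^4/16)+O(\Delta)$, so the tolerable $\Delta$ scales as $N^{-1/4}$ rather than $N^{-1/2}$. A shift of the read-out time raises this tolerance to $1/\ln N$. A static field given in closed form then reduces the single-excitation infidelity to $O(\Delta^2)$ for every length, with no change to the couplings. We also treat interacting excitations and the transfer of an entangled pair.
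\end{abstract}

\maketitle

\section{Introduction}

A spin chain can carry a quantum state between two registers through its own dynamics \cite{bose}. The best known design for perfect state transfer (PST) \cite{chris2004,niko,chris2005} couples sites $j$ and $j+1$ with strength $J_0a_j$, where
\begin{equation}
a_j=\sqrt{j(N-j)} .
\end{equation}
We set $\hbar=J_0=1$ and $n=N-1$, so the largest coupling is $J_{max}\simeq N/2$. The ideal Hamiltonian is
\begin{equation}
\mathcal H_0=\sum_{j=1}^{N-1}a_j(\sigma^+_j\sigma^-_{j+1}+\mathrm{h.c.}).
\end{equation}
Let $|j\rangle$ be the state with one excitation at site $j$, and let $X$ be the restriction of $\mathcal H_0$ to these states. Then $X/2$ is the $x$ component of a spin $n/2$. At the mirroring time $t_M=\pi/2$ one therefore has $e^{-iXt_M}=(-i)^nM$, where $M$ reflects the chain. The input returns at $t_S=2t_M$. For a perturbed Hamiltonian $\mathcal H$ and an input $\psi$, the transfer fidelity is
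\begin{equation}
F(t)=|\langle M\psi|e^{-i\mathcal Ht}|\psi\rangle|^2 .
\end{equation}

Ronke, Spiller and D'Amico \cite{ronke} simulated chains with $N\le15$, at times $t_S$ or $t_M$. They described the quality of transfer by
\begin{equation}\label{fit}
e^{-N\epsilon^2/\epsilon_0^2}\qquad\text{and}\qquad e^{-N\Delta^2/\Delta_0^2}
\end{equation}
for on-site disorder and next-nearest neighbor interactions respectively, with fitted $\epsilon_0$ and $\Delta_0$. They ranked the second defect as the most harmful. De Chiara \emph{et al.}\ \cite{chiara} had found laws of the first type for random fields and couplings, supported by second-order perturbation theory. Further empirical laws for longer chains appear in Refs.~\cite{zwick2012,zwick2015,ronke2016}. Longer range interactions can be accommodated by redesigning the chain through a numerical inverse eigenvalue problem \cite{kay}, a method recently carried to $N=100$ \cite{nelmes}. There are also exactly solvable models with a special, different profile of second-neighbor couplings \cite{cvz}. We know of no proof of a scaling law for any of these defects.

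Here we prove such laws. We also give a closed-form correction for next-nearest neighbor interactions whose error bound does not depend on $N$. Section~\ref{results} states the results, and Secs.~\ref{proofA} and \ref{proofB} contain the proofs.

\section{Effect of fabrication defects}\label{results}

Throughout, $\psi$ is any normalized state with exactly $k$ excitations, all on the first $L$ sites, and $N\ge\max(2L,3)$. Positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend on $L$ only and may change from line to line. We consider four defects, following the classification of Ref.~\cite{ronke}.

\noindent\textbf{(a) Random couplings}\\
Each $a_j$ becomes $a_j(1+\delta_j)$, with $\delta_j$ a static random variable of zero mean.

\noindent\textbf{(b) Site-dependent energies}\\
We add $\sum_jv_j\hat n_j$, where $\hat n_j=\sigma_j^+\sigma_j^-$ and $v_j$ is static and random with zero mean. A mean common to all sites would only contribute a phase.

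\noindent\textbf{(c) Excitation-excitation interactions}\\
We add $\gamma\sum_j\hat n_j\hat n_{j+1}$.

\noindent\textbf{(d) Next-nearest neighbor interactions}\\
With $B_j=a_{j-1}+a_j$ and $a_0=a_N=0$, we add
\begin{equation}\label{nnn}
\frac\Delta2\sum_{j=2}^{N-1}B_j(\sigma^+_{j-1}\sigma^-_{j+1}+\mathrm{h.c.})+h\sum_{j=1}^NB_j\hat n_j .
\end{equation}
The first term is the model of Ref.~\cite{ronke}. The second is an optional compensating field. We take $|h|\le3\Delta$ and $0\le\Delta\le\Delta_c$, where $\Delta_c>0$ is a sufficiently small constant independent of $N$.

\subsection{Transfer with random defects}

Define $b_j=\sqrt{j(N+1-j)}$, $\ell_j=\min(j,N+1-j)$ and
\begin{equation}
\xi_j=\frac{v_j}{2b_j},\qquad \Phi=\sum_{j=1}^N\xi_j,\qquad
\lambda=\sum_{j=1}^N\E\xi_j^2+\sum_{j=1}^{N-1}\E\delta_j^2 ,
\end{equation}
where $\E$ denotes the disorder average.

\begin{theorem}\label{thm1}
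Let only defects (a) and (b) be present. Suppose all $v_j$ and $\delta_j$ are independent, with $|\xi_j|,|\delta_j|\le\kappa\,\ell_j^{-1/4}$. Then for all sites $l,l'\le L$,
\begin{equation}\label{amp}
\E\Big|\langle N+1-l'|e^{-i\mathcal Ht_M}|l\rangle-(-i)^ne^{-i\Phi-\lambda/2}\langle l'|l\rangle\Big|\le Ce^{C\lambda}\kappa .
\end{equation}
For every input with $k$ excitations,
\begin{equation}\label{law1}
\E\big|F(t_M)-e^{-k\lambda}\big|\le Ce^{C\lambda}\kappa .
\end{equation}
\end{theorem}

Near site $j$ the moving excitation is spread over about $\sqrt{\ell_j}$ sites. Small $\kappa$ thus means that the disorder is weak across one wave packet, while the total loss may be large. Equation~(\ref{law1}) controls individual samples as well as the average. The terms of $\lambda$ are the band-center reflection probabilities of isolated defects, familiar from the weak-disorder localization length \cite{thouless}.

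The identity $\sum_jb_j^{-2}=\frac{2}{N+1}\sum_{j\le N}1/j$, and its analogue for $a_j$, give the following values for the standard models with uniformly distributed errors.
\begin{center}
\begin{tabular}{lll}
\hline
Disorder & $\lambda$ & $\kappa$\\
\hline
energies in $[0,\epsilon J_{max}]$ \cite{ronke} & $\epsilon^2N[\ln N+O(1)]/96$\quad{} & $O(\epsilon N^{1/2})$\\
coupling errors in $[-\epsilon J_{max},\epsilon J_{max}]$ \cite{zwick2012}\quad{} & $\epsilon^2N[\ln N+O(1)]/6$ & $O(\epsilon N^{1/2})$\\
$\delta_j\in[-\epsilon,\epsilon]$ \cite{chiara} & $\epsilon^2(N-1)/3$ & $O(\epsilon N^{1/4})$\\
\hline
\end{tabular}
\end{center}
In each case $\kappa\to0$ as $N\to\infty$ at fixed $\lambda$, so the law $F=e^{-k\lambda}$ becomes exact.

In the first model, the choice $\epsilon^2=96/(N\ln N)$ gives $F(t_M)\to e^{-k}$ in probability. The first form in Eq.~(\ref{fit}) tends to one for every constant $\epsilon_0$, so it cannot describe this limit. The missing logarithm comes from the slow motion of the excitation near the ends.

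In the third model the Bloch-sphere averaged fidelity of Ref.~\cite{chiara}, which is $\frac12+\frac13\sqrt F+\frac16F$, tends to $\frac12+\frac13e^{-\lambda/2}+\frac16e^{-\lambda}$. That reference fitted $\frac12(1+e^{-\kappa_JN\epsilon^2})$ and found $\kappa_J\approx0.2$. Matching the initial slopes gives $\kappa_J=2/9$.

\subsection{Transfer with unwanted interactions}

Let $x$ be the root of $x+\Delta(2x^2-1)+h=0$ that is $O(\Delta)$, and define
\begin{equation}\label{param}
\nu=(1+4\Delta x)\sqrt{1-x^2},\qquad
\mu=\frac{h+3\Delta(1-2x^2)}2,\qquad
\Theta=\frac{\mu}{2\nu}\ln n .
\end{equation}

\begin{theorem}\label{thm2}
Let only defect (d) be present and let $k=1$. If $\tau=\nu t-\pi/2$ satisfies $|\tau|\le\pi/6$, then, uniformly in $N$,
\begin{equation}\label{eff}
\sqrt{1-F(t)}=\sqrt{1-\big|\langle\psi|e^{-i\tau X-i\Theta X^2/n}|\psi\rangle\big|^2}+O(\Delta).
\end{equation}
\end{theorem}

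Only two effects accumulate along the chain. The speed changes by the factor $\nu$, and dispersion produces a one-axis twist \cite{kitagawa} of strength $\Theta$. They can be removed one after the other.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm2}, the following hold uniformly in $N$. For $h=0$ and $\psi=|1\rangle$,
\begin{align}
F(t_M)&=\exp\Big(-\frac{49\pi^2}{16}N\Delta^4\Big)+O(\Delta),\label{law2}\\
F(t_M/\nu)&=\Big(1+\frac94\Delta^2\ln^2N\Big)^{-1/2}+O(\Delta).\label{law3}
\end{align}
For every single-excitation input $\psi$,
\begin{equation}\label{law4}
1-F(t_M/\nu)\le C\Delta^2\qquad\text{if}\qquad h=h_*=-\frac{6\Delta}{1+\sqrt{1+128\Delta^2}} .
\end{equation}
\end{corollary}

The field $h_*B_j$ holds the excitation at the inflection point of the local energy band for the whole journey. Osborne and Linden \cite{osborne} used the inflection point of a uniform band to suppress dispersion by encoding over many sites. Here no encoding is needed. The field is highest at the ends and lowest at the center, like the numerically optimized fields of Refs.~\cite{kay,nelmes}. Those constructions reach unit fidelity at the lengths computed, by adjusting all the couplings as well as the fields. Equation~(\ref{law4}) leaves a residual error, but it uses one explicit parameter and holds for all $N$.

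With several excitations, defects (c) and (d) are both interactions between the Jordan--Wigner fermions. The tolerance $N^{-1/4}$ survives.

\begin{theorem}\label{thm3}
Let only defects (c) and (d) be present, with $h=0$. For every input with $k$ excitations,
\begin{equation}\label{law5}
1-F(t_M)\le C\big(\Delta^2\sqrt N+\gamma^2/N\big).
\end{equation}
The same bound holds for the revival infidelity $1-|\langle\psi|e^{-i\mathcal Ht_S}|\psi\rangle|^2$.
\end{theorem}

This includes the input $|110\cdots0\rangle$ at time $t_S$, for which the second form in Eq.~(\ref{fit}) was fitted. For $\gamma=0$ and $\Delta=N^{-1/3}$ that form tends to zero, whereas the true fidelity tends to one. By Eq.~(\ref{law2}), the exponent $1/4$ cannot be improved at $t_M$ for $k=1$.

\subsection{Transfer of entangled states}

The theorems apply equally to entangled inputs. Take the Bell pair $\psi=(|1\rangle+|2\rangle)/\sqrt2$, and let $\psi_j$ be the output amplitudes. The last two spins have concurrence $\mathcal C=2|\psi_{N-1}\psi_N|$. Their entanglement of formation is the binary entropy of $(1+\sqrt{1-\mathcal C^2})/2$ \cite{wootters}.

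For random defects, Eq.~(\ref{amp}) gives $\E|\mathcal C-e^{-\lambda}|\le Ce^{C\lambda}\kappa$. For defect (d) we use $F=|\psi_{N-1}+\psi_N|^2/2\le(1+\mathcal C)/2$. With the field $h_*$, Eq.~(\ref{law4}) then gives $\mathcal C\ge1-C\Delta^2$ at any distance.

\section{Effect of random defects: proof of Theorem \ref{thm1}}\label{proofA}

Amplitudes are bounded by one, so we may assume that $\kappa$ is below a small constant. Let $H$ be the perturbed single-excitation matrix, and put
\begin{equation}
G(z)=\langle N|(z-H)^{-1}|1\rangle=\frac{\prod_ja_j(1+\delta_j)}{\det(z-H)} .
\end{equation}
We compare $G$ with its unperturbed value $G_0$ at the complex energies
\begin{equation}\label{roof}
z=E+i\eta,\qquad \eta=\sqrt n+|E|/10,\qquad E\in\mathbb R,
\end{equation}
and write $\zeta=z/\sqrt n$, so that $|\zeta|\ge1$. We use repeatedly that $N\ell_j/2\le b_j^2\le N\ell_j$. Also, whenever the bond or site exists, the ratios of $a_{j-1}$, $a_j$ and $b_{j\pm1}$ to $b_j$ lie in $[1/2,2]$ and equal $1+O(1/\ell_j)$.

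\subsection{Continued fractions}

The ratios of successive leading principal minors of $z-H$ obey
\begin{equation}
m_1=z-v_1,\qquad m_j=z-v_j-\frac{a_{j-1}^2(1+\delta_{j-1})^2}{m_{j-1}},
\end{equation}
and hence $\im m_j\ge\eta$. Let $m_j^*$ be the root of $m+b_j^2/m=z$ in the upper half-plane. The imaginary and real parts of this equation give $|m_j^*|>b_j$, $\im m_j^*\ge\eta$ and $|\re m_j^*|\le|E|\le10\eta$. Using also $(m_j^*-ib_j)(m_j^*+ib_j)=zm_j^*$, we obtain
\begin{equation}\label{fixed}
c(\eta+b_j)\le\im m_j^*\le|m_j^*|\le C(\eta+b_j),\qquad |m_j^*-ib_j|\le|z| .
\end{equation}
The derivative of the root with respect to $b$ is $-2b/(2m-z)$. It is bounded, because $\im(2m-z)\ge\im m\ge cb$. Thus $|m^*_j-m^*_{j-1}|\le Cb_j/\ell_j$.

We follow the recursion in the hyperbolic metric, a technique used for Green's functions in Ref.~\cite{froese}. For $m,m'$ in the upper half-plane let
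\begin{equation}
u(m,m')=\frac{|m-m'|^2}{\im m\,\im m'}=2\cosh\operatorname{dist}(m,m')-2 .
\end{equation}
This is unchanged when $m\mapsto-a^2/m$ is applied to both arguments. It also satisfies $\im m'/\im m\le2+u$.

\begin{lemma}\label{lem1}
For $z$ as in Eq.~(\ref{roof}), the average $U_j=\E\,u(m_j,m_j^*)$ is at most $C(\kappa^2+1/\ell_j)$.
\end{lemma}

\begin{proof}
Equation~(\ref{fixed}) gives $U_1\le C$. For $j\ge2$ write $\ell=\ell_j$. We pass from $(m_{j-1},m^*_{j-1})$ to $(m_j,m_j^*)$ in four steps, with $u$ denoting the value before each step.

(i) Replace the second argument by $\tilde m=(a_{j-1}^2/b_j^2)m_j^*$. This moves it a hyperbolic distance $O(1/\ell)$. By the addition formula for $\cosh$, the increase in $u$ is at most $C\ell^{-1}(u+\sqrt u)+C\ell^{-2}$.

(ii) Multiply the first argument $m$ by $g=(1+\delta_{j-1})^{-2}$. The increase is
\[
\frac{(g-1)|m|^2+(g^{-1}-1)|\tilde m|^2}{\im m\,\im\tilde m}.
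\]
Here $\E g^{\pm1}=1+O(\E\delta_{j-1}^2)$, $|m|^2\le2|m-\tilde m|^2+2|\tilde m|^2$ and $|\tilde m|\le C\im\tilde m$. The conditional mean of the increase is therefore at most $C\kappa^2\ell^{-1/2}(1+u)$.

(iii) Apply $m\mapsto z-a_{j-1}^2/m$ to both arguments, which sends $\tilde m$ to $m_j^*$. The inversion preserves $u$. Adding $z$ leaves the numerator unchanged and raises both imaginary parts. Hence $u$ is multiplied by at most $1-\eta/\im m_j^*\le1-c\ell^{-1/2}$.

(iv) Subtract $v_j$ from the first argument $m$. The conditional mean of the increase is $\E v_j^2/(\im m\,\im m_j^*)\le C\kappa^2\ell^{-1/2}(1+u)$.

Combine the steps, using $C\ell^{-1}\sqrt u\le\frac c4\ell^{-1/2}u+C'\ell^{-3/2}$. For small $\kappa$, and for $\ell$ above a constant $\ell_*$, this gives
\[
U_j\le(1-\tfrac c2\ell^{-1/2})U_{j-1}+C\ell^{-1/2}(\kappa^2+1/\ell).
\]
Now $\kappa^2+1/\ell_{j-1}\le(1+2/\ell)(\kappa^2+1/\ell)$. For large enough $\ell_*$, such a step therefore preserves the bound $U_j\le C_1(\kappa^2+1/\ell_j)$ whenever $C_1\ge4C/c$. At most $2\ell_*$ steps have $\ell\le\ell_*$. Each of these obeys $1+U_j\le C(1+U_{j-1})$, and so enlarges $C_1$ by a bounded factor.
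\end{proof}

Let $m'_N=z$ and $m'_j=z-a_j^2/m'_{j+1}$ be the continued fractions of the unperturbed chain, taken from the right. Mirror symmetry and Lemma~\ref{lem1} with $\kappa=0$ give $u(m'_j,m_j^*)\le C/\ell_j$. In particular,
\begin{equation}\label{right}
c(\eta+b_j)\le\im m_j'\le|m_j'|\le C(\eta+b_j).
\end{equation}

\subsection{Adding the defects one at a time}

\begin{lemma}\label{lem2}
Let $A=e^{-i\Phi-\lambda/2}$. For $z$ as in Eq.~(\ref{roof}), $\E|G/G_0-A|\le Ce^{C\lambda}\kappa|\zeta|$.
\end{lemma}

\begin{proof}
Switch the defects on in the order $v_1,\delta_1,v_2,\dots,v_N$, so that the chain to the right of the current defect is always unperturbed. Expand the determinant at the site or bond concerned. This shows that $v_j$ and $\delta_j$ multiply the Green's function by, respectively,
\begin{align}
&\frac1{1-p_j\xi_j},& p_j&=\frac{2b_j}{m_j+v_j+m'_j-z},\label{fac1}\\
&\frac{1+\delta_j}{1+p'_j(2\delta_j+\delta_j^2)},& p_j'&=1-\frac{m'_{j+1}}{m'_{j+1}-a_j^2/m_j}.\label{fac2}
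\end{align}
Each coefficient depends only on defects that come earlier in the order, since $m_j+v_j$ does not involve $v_j$. The denominators of $p_j$ and $p'_j$ have imaginary parts at least $\im m'_j$ and $\im m'_{j+1}$. By Eq.~(\ref{right}), $|p_j|,|p_j'|\le C$ in every sample.

The coefficients are smooth functions of $\xi_j$ and of the ratios of $m_j$, $m'_j$, $m'_{j+1}$, $z$, $a_j$ to $b_j$, near the point where $\xi_j=0$ and these ratios are $i,i,i,0,1$. At that point $p_j=-i$ and $p'_j=1/2$. Equation~(\ref{fixed}) and $|z|/b_j\le C|\zeta|\ell_j^{-1/2}$ then give
\[
|p_j+i|+|p'_j-\tfrac12|\le C\Big(\sqrt{u(m_j,m_j^*)}+\kappa+|\zeta|\ell_j^{-1/2}\Big)
\]
when the bracket is small. When it is not small, the same inequality follows from boundedness. Lemma~\ref{lem1} now yields
\begin{equation}\label{pclose}
\E|p_j+i|^2+\E|p_j'-\tfrac12|^2\le C(\kappa^2+|\zeta|^2/\ell_j).
\end{equation}

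Taking logarithms of the factors, we have $G/G_0=e^\Lambda$ with
\[
\Lambda=\sum_j\Big[p_j\xi_j+\tfrac12p_j^2\xi_j^2+(1-2p'_j)\delta_j+(2p_j'^2-p'_j-\tfrac12)\delta_j^2+O(|\xi_j|^3+|\delta_j|^3)\Big],
\]
where the $\delta$ terms are absent for $j=N$. Put $s_j=\E\xi_j^2+\E\delta_j^2$. Then $\sum s_j=\lambda$ and $\sum s_j/\ell_j\le2\kappa^2\sum\ell_j^{-3/2}\le C\kappa^2$. We split $\Lambda+i\Phi+\lambda/2$ into four parts and bound the root mean square of each.
\begin{itemize}
\item The terms $(p_j+i)\xi_j$ and $(1-2p_j')\delta_j$ are martingale differences. By Eq.~(\ref{pclose}) they contribute at most $C\kappa(\lambda+|\zeta|^2)^{1/2}$.
\item The quadratic terms, with $\xi_j^2-\E\xi_j^2$ and $\delta_j^2-\E\delta_j^2$ in place of the squares, are also martingale differences. They contribute at most $C\kappa\sqrt\lambda$.
\item The remaining quadratic terms, together with $\lambda/2$, are $\sum_j[\frac12(p_j^2+1)\E\xi_j^2+p_j'(2p_j'-1)\E\delta_j^2]$. They contribute at most $C\sum s_j(\kappa+|\zeta|\ell_j^{-1/2})\le C\kappa(\lambda+|\zeta|\sqrt\lambda)$.
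\item The cubic terms are bounded by $C\kappa\sum(\xi_j^2+\delta_j^2)$, and contribute at most $C\kappa(\lambda+\kappa\sqrt\lambda)$.
\end{itemize}
The total is at most $C\kappa(1+\lambda)|\zeta|$. Moreover, the squared modulus of each factor (\ref{fac1}) or (\ref{fac2}) has conditional mean at most $1+Cs_j$, so $\E|e^\Lambda|^2\le e^{C\lambda}$. The lemma follows from $|e^\Lambda-e^{\Lambda'}|\le|\Lambda-\Lambda'|(|e^\Lambda|+|e^{\Lambda'}|)$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The amplitude at the mirroring time}

Cramer's rule gives
\[
\langle N+1-l'|(z-H)^{-1}|l\rangle=GP_lQ_{l'},\qquad P_l=\prod_{j<l}\frac{m_j}{a_j(1+\delta_j)},
\]
where $Q_{l'}$ is the corresponding product from the other end. Both $P_l$ and $Q_{l'}$ are polynomials in $\zeta$ of degree below $L$. Within $L$ sites of an end, $v_j/\sqrt n$ and $\delta_j$ are $O(\kappa)$, and $1\le a_j/\sqrt n\le C$. The coefficients of the polynomials are therefore bounded, and lie within $O(\kappa)$ of those of the unperturbed $P_l^0$ and $Q_{l'}^0$.

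Since $\|H-X\|\le C\kappa n$, the spectrum of $H$ lies in $[-5n/4,5n/4]$. The expression inside the modulus in Eq.~(\ref{amp}) thus equals
\begin{equation}\label{contour}
\frac1{2\pi i}\int e^{-i\pi z/2}\big(GP_lQ_{l'}-AG_0P^0_lQ^0_{l'}\big)\,dz .
\end{equation}
The contour runs counterclockwise around the spectrum. It consists of the curve (\ref{roof}) with $|E|\le3n/2$, and two vertical rays from its ends down to $\im z=-\infty$.

\emph{The upper curve.} Since $\langle N|e^{-iXt}|1\rangle=(-i\sin t)^n$, we have $G_0=-i\int_0^\infty e^{izt}(-i\sin t)^ndt$. Summing over intervals of length $\pi$ gives $|e^{-i\pi z/2}G_0|\le|I(z)|/(1-e^{-\pi\eta})$, where
\[
I(z)=\int_{-\pi/2}^{\pi/2}e^{izs}\cos^ns\,ds
=\frac{2^{-n}\pi\,n!}{\Gamma(1+\frac{n+z}2)\Gamma(1+\frac{n-z}2)}
=I(0)\prod_{m\ge1}\Big(1-\frac{z^2}{(n+2m)^2}\Big).
\]
The equalities are Cauchy's beta integral and the product formula for $\Gamma$, and $I(0)\le\sqrt{2\pi/n}$. We apply $|1-g|\le\exp(-\re g+|g|^2/2)$ to each factor, and use $\sum_m(n+2m)^{-2}=1/(2n)+O(n^{-2})$ and $\sum_m(n+2m)^{-4}\le1/(6n^3)$. With $y=\re\zeta$, so that $y^2\le9n/4$ and $\im\zeta=1+|y|/10$, the result is
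\[
\ln\Big|\frac{I(z)}{I(0)}\Big|\le-\frac{\re\zeta^2}2+\frac{|\zeta|^4}{12n}+C\le-0.495\,y^2+0.192\,y^2+C(1+|y|).
\]
Hence $|e^{-i\pi z/2}G_0|\le Cn^{-1/2}e^{-y^2/4}$. By Lemma~\ref{lem2}, this part of Eq.~(\ref{contour}) has mean modulus at most
\[
Ce^{C\lambda}\kappa\int e^{-y^2/4}(1+|y|)^{2L+1}dy\le Ce^{C\lambda}\kappa .
\]

\emph{The rays.} Since $\prod_ja_j=n!$ and $X$ has eigenvalues $-n,-n+2,\dots,n$, here
\[
|G_0|\le\frac2n\prod_{m=1}^n\frac m{n/2+2m}\le\frac2n\Big(\frac25\Big)^n .
\]
By Weyl's inequality each eigenvalue moves by at most $C\kappa n$, so $|G/G_0-1|\le C\kappa Ne^{C\kappa N}$. Also $|A-1|\le|\Phi|+\lambda/2\le C\kappa N$. Finally $|e^{-i\pi z/2}|=e^{\pi\im z/2}$, with $\im z\le\sqrt n+0.15n$. The rays therefore contribute at most
\[
C\kappa N^C\exp\big[(C\kappa+0.075\pi-\ln\tfrac52)n+\pi\sqrt n/2\big]\le C\kappa .
\]
This proves Eq.~(\ref{amp}).

For $k$ excitations, the Jordan--Wigner transformation \cite{lsm} expresses each amplitude between spin configurations as a $k\times k$ determinant of single-excitation amplitudes. Reflection reverses the order of the fermions, which contributes a sign depending only on $k$. Thus $F(t_M)=|\langle\psi|\wedge^kT|\psi\rangle|^2$, where $T$ is the $L\times L$ matrix of amplitudes in Eq.~(\ref{amp}). This is a Lipschitz function of $T$ on $\|T\|\le1$, and it equals $e^{-k\lambda}$ when $T$ is $(-i)^nA$ times the identity. Equation~(\ref{law1}) follows. \qed

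\section{Effect of unwanted interactions: proofs of Theorems \ref{thm2} and \ref{thm3}}\label{proofB}

We construct an approximate solution and integrate its residual, as in semiclassical wave packet theory \cite{hepp,hagedorn}. The perturbation is singular at the ends of the chain, where the packet starts and finishes, so the residual must be controlled at every distance from an end.

\subsection{Local form of the Hamiltonian}

In the single-excitation sector define $\pos|j\rangle=j|j\rangle$, $S_+|j\rangle=a_j|j+1\rangle$, $S_-=S_+^\dagger$ and
\[
X=S_++S_-,\qquad Y=i(S_+-S_-),\qquad Z=N+1-2\pos .
\]
These satisfy $[X,Y]=2iZ$ and its cyclic permutations. The operator $\rho=(X^2+Y^2)^{1/2}$ is diagonal, with $\rho_j^2=2(a_{j-1}^2+a_j^2)\ge2n$. The Hamiltonian is
\[
H=X+\Delta(W+W^\dagger)+hB,\qquad W=S_-KS_- .
\]
Here $B$ and $K$ are diagonal, with $K_j=B_j/(2a_{j-1}a_j)$ for $1<j<N$. The entries $K_1$ and $K_N$ do not affect $W$, and we set them to $2/\rho_1$.

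Choose $q=-\pi/2+O(\Delta)$ with $\cos q=x$, and let $D_q=e^{iq(\pos-1)}$. Then
\begin{equation}\label{Hq}
H_q=D_q^\dagger HD_q=X\cos q-Y\sin q+\Delta(e^{2iq}W+e^{-2iq}W^\dagger)+hB .
\end{equation}
For $0\le s\le\pi/3$ put $r=n\sin2s$ and $w=\sqrt n\sin2s$. Define $s_0\le\pi/8$ by $\sin2s_0=n^{-1/2}$, so that $w\ge1$ on $[s_0,\pi/3]$.

\begin{lemma}\label{lem3}
For any vector $\phi$, the vector $f=e^{-isY}\phi$ satisfies
\begin{align}
\|(H_q-\nu Y)f\|&\le C\Delta\sqrt n\,\|\pos^6\phi\|, && 0\le s\le s_0,\label{early}\\
\|(H_q-\nu Y-\mu Y^2/r)f\|&\le C\Delta\sqrt n\,w^{-2}\|\pos^6\phi\|, && s_0\le s\le\pi/3.\label{late}
\end{align}
\end{lemma}

\begin{proof}
We use $e^{isY}Xe^{-isY}=X\cos2s+Z\sin2s$. The matrix $H_q-\nu Y$ is pentadiagonal, with entries $O(\Delta\rho_j)$ in column $j$. For $s\le s_0$ we have $\|\rho f\|^2=\|Xf\|^2+\|Yf\|^2\le Cn\|\pos\phi\|^2$. This proves Eq.~(\ref{early}).

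For $s\ge s_0$ put $\alpha=X/r-1$ and $\beta=Y/r$. Then
\[
e^{isY}\alpha e^{-isY}=\frac1w\Big(\cos2s\,\frac X{\sqrt n}-2\sin2s\,\frac{\pos-1}{\sqrt n}\Big),\qquad
e^{isY}\beta e^{-isY}=\frac1w\frac Y{\sqrt n}.
\]
Both are tridiagonal, with entries $O(\sqrt j/w)$ in column $j$. Any product $\Pi$ of $m\le12$ factors $\alpha$ or $\beta$ therefore satisfies
\begin{equation}\label{mono}
\|\Pi f\|\le Cw^{-m}\|\pos^6\phi\| .
\end{equation}
Write $O_1\approx O_2$ if $\|(O_1-O_2)f\|\le Cw^{-3}\|\pos^6\phi\|$. In such relations, products of three to twelve factors can be dropped.

Let $\omega=\rho^2/r^2-1=2\alpha+\alpha^2+\beta^2$, which is diagonal. We have $|a_j-a_{j-1}|\le n/B_j$, and
\[
B_j^2=\rho_j^2-(a_j-a_{j-1})^2,\qquad 4a_{j-1}a_j=B_j^2-(a_j-a_{j-1})^2 .
\]
Since $a_j/a_{j-1}\in[1/2,2]$ for $1<j<N$, both $B_j/\rho_j$ and $K_j\rho_j/2$ equal $1+O(n^2/\rho_j^4)$. It follows that
\begin{equation}\label{taylor}
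\frac Br=1+\frac\omega2-\frac{\omega^2}8+e,\qquad
\frac{rK}2=1-\frac\omega2+\frac{3\omega^2}8+e',\qquad
|e_j|+|e'_j|\le C(w^{-3}+w\omega_j^4).
\end{equation}
Indeed, for $|\omega_j|\le1/2$ Taylor's theorem gives an error $O(|\omega_j|^3+w^{-4})$, and $|\omega_j|^3\le w^{-3}+w\omega_j^4$. For $|\omega_j|>1/2$ it suffices to use $B_j/r\le\sqrt{1+\omega_j}$ and $rK_j\le Cw$.

Put $\chi=\alpha+i\beta$, so that $S_-=\frac r2(1+\chi)$. For any vector $g$,
\[
\|(1+\chi)g\|\le C\|\rho g\|/r\le C\|(1+|\omega|)g\| .
\]
Equations~(\ref{mono}) and (\ref{taylor}) then give $e\approx0$ and $(1+\chi)e'(1+\chi)\approx0$, using products of at most eleven factors. Keeping the order of the operators, we find
\begin{align*}
B/r&\approx1+\alpha+\tfrac12\beta^2,\\
2W/r&\approx(1+\chi)(1-\alpha+\alpha^2-\tfrac12\beta^2)(1+\chi)\\
&\approx1+(2\chi-\alpha)+(\chi-\alpha)^2-\tfrac12\beta^2
=1+\alpha+2i\beta-\tfrac32\beta^2 .
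\end{align*}
The same computation applies to $W^\dagger=S_+KS_+$, with $\beta$ replaced by $-\beta$. The nearest neighbor terms in Eq.~(\ref{Hq}) need no approximation. So, up to an error $C\Delta rw^{-3}\|\pos^6\phi\|$, the operator $H_q$ acts on $f$ as
\[
r(1+\alpha)(\cos q+\Delta\cos2q+h)-r\beta(\sin q+2\Delta\sin2q)+\tfrac12r\beta^2(h-3\Delta\cos2q).
\]
The first term vanishes by the choice of $x$. By Eq.~(\ref{param}) the other two are $\nu Y+\mu Y^2/r$. Since $r=\sqrt n\,w$, this is Eq.~(\ref{late}).
\end{proof}

\subsection{A single excitation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\phi$ be a unit vector on the first $L$ sites, and define
\begin{equation}\label{ansatz}
f(s)=e^{-isY}e^{-i\theta(s)Y^2/n}\phi,\qquad
\theta(s)=\begin{cases}0,&s\le s_0,\\[2pt] \dfrac\mu{2\nu}\ln\dfrac{\tan s}{\tan s_0},&s\ge s_0.\end{cases}
\end{equation}
Then $i\nu\,\partial_sf$ equals $\nu Yf$ before $s_0$, and $(\nu Y+\mu Y^2/r)f$ afterwards.

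The commutator $[Y^2/n,\pos^{12}]$ is pentadiagonal, with entries $O(j^{12})$ in column $j$. Gronwall's inequality therefore gives $\|\pos^6e^{-i\theta Y^2/n}\phi\|\le Ce^{C|\theta|}$. On $[s_0,\pi/3]$ we have $|\theta|\le C\Delta\ln(4w)$, so this norm is at most $Cw^{1/2}$ if $\Delta_c$ is small. Duhamel's formula and Lemma~\ref{lem3} give
\begin{equation}\label{duhamel}
\|e^{-iHs/\nu}D_q\phi-D_qf(s)\|\le C\Delta\Big(\sqrt n\,s_0+\int_{s_0}^{\pi/3}\sqrt n\,w^{-3/2}ds\Big)\le C\Delta .
\end{equation}
The integral is bounded independently of $n$, because $w\ge c\sqrt n\,s$ and $\sqrt n\,s_0\ge1/2$.

Now take $s=\nu t/2\in[\pi/6,\pi/3]$. Then $\theta(s)=\Theta/2+O(\Delta)$, and $\|Y^2\phi\|\le Cn$. Writing $R=e^{-isY-i\Theta Y^2/(2n)}$, we obtain
\begin{equation}\label{half1}
e^{-iHt/2}D_q\phi=D_qR\phi+O(\Delta).
\end{equation}
Reflection combined with complex conjugation is an antiunitary map. It commutes with $H$ and $Y$, and with $D_q$ up to a phase. Applied to Eq.~(\ref{half1}), it shows that every unit vector $\phi'$ on the first $L$ sites satisfies
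\begin{equation}\label{half2}
e^{iHt/2}D_qM\phi'=D_qR^\dagger M\phi'+O(\Delta).
\end{equation}

Let $D=D_{-\pi/2}$, for which $DYD^\dagger=X$. Choose $\phi=D^\dagger\psi$ and $M\phi'=D^\dagger M\psi$. Up to phases, $D_q\phi$ and $D_qM\phi'$ are within $O(\Delta)$ of $\psi$ and $M\psi$. The fidelity is the squared modulus of the overlap of $e^{iHt/2}M\psi$ and $e^{-iHt/2}\psi$. The overlap of their approximations (\ref{half2}) and (\ref{half1}) is
\[
\langle M\psi|DR^2D^\dagger|\psi\rangle=(-i)^n\langle\psi|e^{-i\tau X-i\Theta X^2/n}|\psi\rangle .
\]
Equation~(\ref{eff}) follows from the triangle inequality for the trace distance $\sqrt{1-|\langle g|g'\rangle|^2}$ between pure states.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The condition $\mu=0$, combined with the equation for $x$, reads $8\Delta x^2+x-4\Delta=0$ and $h=-3x/4$. Its small solution is $h=h_*$. At $t=t_M/\nu$ we then have $\tau=\Theta=0$, and Eq.~(\ref{law4}) follows from Eq.~(\ref{eff}).

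For $h=0$ we have $x=\Delta+O(\Delta^3)$, and hence
\[
\nu=1+\tfrac72\Delta^2+O(\Delta^4),\qquad \Theta=\tfrac34\Delta[1+O(\Delta^2)]\ln n .
\]
Thus $\tau=\frac{7\pi}4\Delta^2[1+O(\Delta^2)]$ at $t_M$, and $\tau=0$ at $t_M/\nu$. For any single-excitation input,
\begin{equation}\label{crude}
\|(e^{-i\tau X-i\Theta X^2/n}-1)\psi\|\le C(\sqrt n\,|\tau|+|\Theta|).
\end{equation}
If $N\le1/\Delta$, this shows that both sides of Eqs.~(\ref{law2}) and (\ref{law3}) are $1-O(\Delta)$. We may therefore assume $N>1/\Delta$.

In the state $|1\rangle$, the eigenvalue $E$ of $X$ has weight $2^{-n}\binom n{(n+E)/2}$. By Stirling's formula, replacing these weights by $2(2\pi n)^{-1/2}e^{-E^2/2n}$ on $n+2\mathbb Z$ causes a total absolute error $O(1/n)$. Poisson summation then gives
\[
\langle1|e^{-i\tau X-i\Theta X^2/n}|1\rangle=\sum_{m\in\mathbb Z}\frac{(-1)^{mn}}{\sqrt{1+2i\Theta}}\exp\Big[-\frac{n(\tau-m\pi)^2}{2(1+2i\Theta)}\Big]+O(1/n).
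\]
The terms with $m\ne0$ sum to $O(1/n)$, since $|\Theta|\le C\ln n$. Hence
\begin{equation}\label{profile}
F(t)=\frac1{\sqrt{1+4\Theta^2}}\exp\Big(-\frac{n\tau^2}{1+4\Theta^2}\Big)+O(\Delta).
\end{equation}
Setting $\tau=0$ gives Eq.~(\ref{law3}). At $t=t_M$ there are two cases. If $N\le\Delta^{-5}$, then $\Theta^2=O(\Delta)$ can be dropped from Eq.~(\ref{profile}), which gives Eq.~(\ref{law2}). If $N>\Delta^{-5}$, then $n\tau^2\ge cN^{1/5}$, and the main terms of Eqs.~(\ref{profile}) and (\ref{law2}) are both $O(1/N)$.
\end{proof}

\subsection{Several excitations}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We may assume $\Delta N^{1/4}\le1$, so $\theta(s)$ is bounded. In terms of Jordan--Wigner fermions $\hat c_j$, the Hamiltonian is the second quantization of $H$ plus
\[
\mathcal V=\gamma\sum_j\hat n_j\hat n_{j+1}-\Delta\sum_{j=2}^{N-1}B_j\hat n_j(\hat c^\dagger_{j-1}\hat c_{j+1}+\mathrm{h.c.}).
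\]
This operator annihilates every configuration without adjacent excitations. It has at most $2k+1$ nonzero entries in each row and column. Therefore, for a $k$-excitation state $\Psi$,
\begin{equation}\label{Vbound}
\|\mathcal V\Psi\|^2\le C\sum_j(\Delta^2\rho_j^2+\gamma^2)\langle\Psi|\hat n_j\hat n_{j+1}|\Psi\rangle .
\end{equation}

Let $f^1,\dots,f^k$ be the orthonormal vectors (\ref{ansatz}) that start from $k$ distinct sites among the first $L$. Let $\Psi(s)$ be the Slater determinant of the $D_qf^l$. For $s\le s_0$, Eq.~(\ref{Vbound}) and $\|\rho f^l\|\le C\sqrt n$ give $\|\mathcal V\Psi\|\le C(\Delta\sqrt n+|\gamma|)$.

For $s\ge s_0$ we show that antisymmetry makes adjacent excitations rare. Let $f$ be any of the $f^l$, and put $(\nabla f)_j=f_{j+1}-f_j$ with $f_{N+1}=0$. Since $(S_-f)_j=a_jf_{j+1}$,
\[
(\nabla f)_j=(\chi f)_j+(1-2a_j/r)f_{j+1}.
\]
Here $|1-2a_j/r|\le|1-4a_j^2/r^2|$, and $4a_j^2/r^2$ is the eigenvalue of $(1+\chi^\dagger)(1+\chi)$ on $|j+1\rangle$. Equation~(\ref{mono}) then gives $\|\nabla f\|\le C/w$. It follows that
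\[
\max_j|f_j|^2\le2\|f\|\,\|\nabla f\|\le\frac Cw,\qquad
\max_j\rho_j^2|f_j|^2\le r^2\big(\max_j|f_j|^2+\|\omega f\|\big)\le\frac{Cr^2}w .
\]
For the Slater determinant,
\[
\langle\hat n_j\hat n_{j+1}\rangle=\sum_{l<l'}\big|f^l_j(\nabla f^{l'})_j-f^{l'}_j(\nabla f^l)_j\big|^2 .
\]
Equation~(\ref{Vbound}) now gives $\|\mathcal V\Psi\|\le C(\Delta r+|\gamma|)w^{-3/2}$, and so
\[
\int_0^{\pi/3}\|\mathcal V\Psi(s)\|\,ds\le C\mathcal E,\qquad \mathcal E=\Delta N^{1/4}+|\gamma|N^{-1/2}.
\]

The residual of $\Psi$ in the Schr\"odinger equation has norm at most $\|\mathcal V\Psi\|$ plus the norms of the $k$ single-excitation residuals. The latter were integrated in Eq.~(\ref{duhamel}). By linearity and mirror symmetry, Eqs.~(\ref{half1}) and (\ref{half2}) therefore hold for $k$ excitations, with $\mathcal H$ in place of $H$, with $D_q$ and $R$ acting on each fermion, and with error $O(\mathcal E)$. The same is then true of Eq.~(\ref{eff}).

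At $t_M$, the bound (\ref{crude}) for each fermion is at most $C(\sqrt N\Delta^2+\Delta\ln N)\le C\mathcal E$. This proves Eq.~(\ref{law5}). Equivalently, $e^{-i\mathcal Ht_M}\psi=e^{i\vartheta}M\psi+O(\mathcal E)$ for some phase $\vartheta$. Since $\mathcal H$ commutes with $M$, a second application gives $e^{-i\mathcal Ht_S}\psi=e^{2i\vartheta}\psi+O(\mathcal E)$.
\end{proof}

\section{Conclusions}

We have derived scaling laws for the perturbed PST chain that contain no fitted parameters. With weak independent disorder, each excitation arrives with probability $e^{-\lambda}$. For errors on the scale of $J_{max}$, the tolerable disorder is of order $(N\ln N)^{-1/2}$.

For a single excitation, the tolerable next-nearest neighbor interaction is of order $N^{-1/4}$ at the design time and $1/\ln N$ at the corrected time. With the field $h_*B_j$ it is independent of $N$. The first of these tolerances is also sufficient for any fixed number of excitations. The ranking observed in short chains is thus reversed in long ones: at the equal strengths $\epsilon=\Delta\propto(N\ln N)^{-1/2}$, on-site disorder causes a finite loss, while the loss from next-nearest neighbor interactions vanishes.

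We have not evaluated the constants $C$ and $\Delta_c$. The results therefore do not replace simulation for short chains, and they do not dispute Eq.~(\ref{fit}) as a fit for $N\le15$. Theorem~\ref{thm1} concerns the first arrival and is informative only for small $\kappa$, so it does not cover the regime $\epsilon\sqrt N\gtrsim1$ simulated in Ref.~\cite{ronke2016}. Disorder and next-nearest neighbor interactions acting together, injection at both ends, and length-independent compensation for several excitations remain open.

\end{document}
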